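\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sr}{SR}
\DeclareMathOperator{\pr}{PR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spa}{span}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Kp}{\mathbb{K}^{\mathrm{perf}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\one}{\mathbf{1}}

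\title{Instability of Ranks under Inseparable Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fields over which tensor ranks are stable under algebraic extensions. For every order $d\ge 3$ we obtain four results.
(1) In every positive characteristic, the partition rank and the slice rank can be as large as a power $\gamma>1$ of their values over the algebraic closure. This disproves the stability conjectures of Adiprasito, Kazhdan and Ziegler over arbitrary fields. It also disproves the conjectured linear bounds for partition rank in terms of geometric rank and for strength in terms of Birch rank.
(2) Stability holds over a field $\K$ if and only if its degree of imperfection $m$ is finite.
(3) The optimal stability constant for slice rank is $J_d^{-m}e^{O(\sqrt m)}$, where $J_3=0.8414\ldots$ is a constant from the cap set problem. The optimal constant for partition rank is also exponential in $m$.
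(4) For the extension $\K^{1/q}/\K$, we find the exact exponential rate for partition rank in every order.
\end{abstract}

\maketitle

\section{Introduction}

For a tensor $T$ of order $d$ over a field $\K$, we write $\pr_\K(T)$, $\sr_\K(T)$ and $\GR(T)$ for its \emph{partition rank} \cite{Naslund}, \emph{slice rank} \cite{Tao} and \emph{geometric rank} \cite{KMZ}. For a form $f$ of degree $d$, we write $\str_\K(f)$ for its \emph{strength}, or Schmidt rank, and $\Brk(f)$ for its \emph{Birch rank}. All of these are defined in Section~\ref{sec:notation}. Partition rank, slice rank and strength count the terms of a decomposition with coefficients in $\K$. Geometric rank and Birch rank are codimensions of varieties and do not depend on the base field. Comparisons between the two kinds of invariants are used in the circle method \cite{Schmidt}, in higher order Fourier analysis \cite{GT} and in the proof of Stillman's conjecture \cite{AH}.

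Over an algebraically closed field, partition rank is linearly equivalent to geometric rank \cite{CM23}, and strength to Birch rank \cite{KLP}. Over other fields, everything therefore depends on how far a rank can drop when $\K$ is replaced by its algebraic closure $\Kb$. We call a rank \emph{stable over $\K$} if it drops by at most a factor depending only on $d$ and $\K$. The following conjectures predict stability over all fields, with a constant $C=C(d)$ that does not even depend on the field.

\begin{conjecture}[Stability of partition rank]\cite{AKZ}\label{conj:stab}
Every tensor $T$ of order $d$ over a field $\K$ satisfies $\pr_\K(T)\le C\pr_{\Kb}(T)$.
\end{conjecture}

\begin{conjecture}[Partition rank vs.\ geometric rank]\cite{AKZ,CY26a}\label{conj:gr}
Every tensor $T$ of order $d$ over a field $\K$ satisfies $\pr_\K(T)\le C\GR(T)$.
\end{conjecture}

\begin{conjecture}[Strength vs.\ Birch rank]\cite{BL,CY26a}\label{conj:brk}
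Every form $f$ of degree $d$ over a field $\K$ of characteristic $0$ or greater than $d$ satisfies $\str_\K(f)\le C\Brk(f)$.
\end{conjecture}

\begin{conjecture}[Stability of slice rank of subspaces]\cite[Conjecture~1.16]{AKZ}\label{conj:sub}
Every linear space $\W$ of tensors of order $d$ over a field $\K$ satisfies $\sr_\K(\W)\le C\sr_{\Kb}(\W)$.
\end{conjecture}

These statements are now known over perfect fields. Derksen \cite{Derksen} proved that slice rank is stable there, which settles the first two conjectures for $d=3$ \cite{AKZ,CM22}. Chen and Ye \cite{CY25} extended his result to subspaces, and reduced the stability of partition rank to an inequality for direct sums by means of the multiplication tensor of a field extension. They went on to settle Conjectures~\ref{conj:stab}--\ref{conj:brk} over infinite perfect fields \cite{CY26a} and over finite fields \cite{CY26b}. Without perfectness, polynomial bounds were obtained by Bik, Draisma, Lampert and Ziegler \cite{BDLZ}.

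This leaves the imperfect fields, which include all function fields of positive dimension in characteristic $p$. The classical source of trouble there is the form $\sum_i a_ix_i^p$, which becomes a $p$-th power over $\Kb$. However, a multilinear form contains no $p$-th powers, and neither does a form of degree less than $p$. We show that inseparability nevertheless destroys stability, and we measure by how much.

\subsection*{Main results}
Let $m(\K)$ be the \emph{degree of imperfection} of $\K$. It is defined by $[\K:\K^p]=p^{m(\K)}$ in characteristic $p$, and it is $0$ in characteristic zero. Thus $m(\K)=0$ exactly when $\K$ is perfect, and $m(\F_p(t_1,\dots,t_m))=m$. For integers $q\ge2$ and $d\ge3$, put
\begin{equation}\label{eq:constants}
\Gamma_{q,d}=\min_{0<z\le1}\frac{1+z+\dots+z^{q-1}}{z^{(q-1)/d}}<q,
\qquad
J_d=\min_{t>0}\frac{e^{t/d}(1-e^{-t})}{t}<1 .
\end{equation}
These are the constants of the cap set problem and its variants \cite{EG,BCCGNSU,LS}. For example, $\Gamma_{3,3}=2.755\ldots$ and $J_3=0.8414\ldots$.

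Theorem~\ref{thm:counter} shows that \emph{Conjectures~\ref{conj:stab}--\ref{conj:sub} are false for every $d\ge3$}. Over any field of characteristic $p$ with $m(\K)\ge m$, it gives a tensor $M$ with
\begin{equation}\label{eq:intro}
\pr_\K(M)=\sr_\K(M)=p^m,\qquad \GR(M)\le\pr_{\Kb}(M)\le\sr_{\Kb}(M)\le d\,\Gamma_{p,d}^{\,m}.
\end{equation}
So the gap is polynomial, with exponent $\gamma_{p,d}=\log p/\log\Gamma_{p,d}>1$. In characteristic two this exponent is at least $d/\log_2(ed)$. Over the single field $\F_p(t_1,t_2,\dots)$ the gap is unbounded, so allowing $C$ to depend on $\K$ does not save the conjectures.

The tensor $M$ is the multiplication tensor of a purely inseparable extension $\LL/\K$. Over $\K$ it has full rank, since $\LL$ has no zero divisors. Over $\Kb$ the algebra $\LL$ turns into a truncated polynomial ring. The slice rank of that ring is exponentially small by the argument of Croot--Lev--Pach \cite{CLP} and Ellenberg--Gijswijt \cite{EG}, in the form given in \cite{Tao,BCCGNSU}.

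We then show that this is the only obstruction. By Theorem~\ref{thm:class}, for a fixed field $\K$ and any $d\ge 3$,
\[
\text{each of Conjectures~\ref{conj:stab}--\ref{conj:sub} holds with some } C(d,\K)\quad\Longleftrightarrow\quad m(\K)<\infty .
\]
For slice rank, Theorem~\ref{thm:extremal} shows that multiplication tensors are the worst possible examples for the extensions that define them, up to a factor of $d$. This leads in Theorem~\ref{thm:sr} to the sharp formula
\[
\sup_T\frac{\sr_\K(T)}{\sr_{\Kb}(T)}=J_d^{-m}\,e^{O_d(\sqrt m)},\qquad m=m(\K)\ge1,
\]
whose main term does not depend on the characteristic. For $d=3$ this is also the formula for partition rank. For every $d\ge3$ and every power $q>1$ of $p$, Theorem~\ref{thm:pr} gives
\[
\sup_T\frac{\pr_\K(T)}{\pr_{\K^{1/q}}(T)}=\Bigl(\frac{q}{\Gamma_{q,d}}\Bigr)^{m}e^{O_{q,d}(\sqrt m)} .
\]

Two quantitative questions remain open. For partition rank of order $d\ge4$ and the full extension $\Kb/\K$, we locate the base of the exponential only between $J_d^{-1}\ge d/e$ and $d-1$. We also do not know whether $\gamma_{p,d}$ is the largest possible exponent.

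One statement in the literature needs an extra hypothesis in view of \eqref{eq:intro}. Conjecture~\ref{conj:sub} is asserted for every field in \cite[Theorem~5.11]{CY25}. The proof there uses Derksen's theorem, which assumes that the field is perfect, and Remark~\ref{rmk:example} shows that the assumption cannot be dropped. The results of \cite{CY25} over perfect fields are unaffected.

Figure~\ref{fig:summary} collects the answers. In it, $C$ denotes the optimal stability constant.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
$m=m(\K)$ & slice rank & partition rank\\ \hline
$m=0$ & stable \cite{Derksen} & stable \cite{CY26a,CY26b}\\
$0<m<\infty$ & $C=J_d^{-m}e^{O(\sqrt m)}$ (Thm.~\ref{thm:sr}) & $d^{-1}J_d^{-m}\le C\le 4^{d-1}(d-1)^{m+1}$ (Thm.~\ref{thm:pr})\\
$m=\infty$ & unstable (Thm.~\ref{thm:counter}) & unstable (Thm.~\ref{thm:counter})
\end{tabular}
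\caption{Stability according to the degree of imperfection}
\label{fig:summary}
\end{figure}

\section{Notations}\label{sec:notation}

The integer $d\ge3$ is fixed throughout, and vector spaces are finite dimensional. A \emph{tensor} over $\K$ is a multilinear form $T\colon V_1\times\dots\times V_d\to\K$. For $S\subseteq[d]=\{1,\dots,d\}$ we write $x_S=(x_i)_{i\in S}$. If $\F/\K$ is an extension, then $V^\F=V\otimes_\K\F$ and $T^\F$ denote extensions of scalars. We abbreviate $\pr_\F(T^\F)$ to $\pr_\F(T)$, and similarly for the other ranks.

The direct sum $T\oplus T'$ is defined on the spaces $V_i\oplus V_i'$, and the Kronecker product $T\boxtimes T'$ on the spaces $V_i\otimes V_i'$. We write $T'\preceq T$ if $T'$ is obtained by composing $T$ with a linear map in each argument. The identity tensor is $\Id_s=\sum_{j=1}^s x_{1j}\cdots x_{dj}$, so that $T\boxtimes\Id_s=T^{\oplus s}$.

\subsection{Ranks of tensors}
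The \emph{partition rank} $\pr_\K(T)$ is the least $r$ for which
\begin{equation}\label{eq:pr}
T=\sum_{\nu=1}^r g_\nu(x_{S_\nu})\,h_\nu(x_{[d]\setminus S_\nu}),\qquad \varnothing\ne S_\nu\subseteq[d-1],
\end{equation}
where $g_\nu$ and $h_\nu$ are multilinear forms over $\K$. The \emph{slice rank} $\sr_\K(T)$ is the least such $r$ when each term must have a factor depending on a single $x_i$. Hence $\pr_\K\le\sr_\K$, with equality for $d=3$, and both ranks are monotone under $\preceq$. For a linear space $\W$ of tensors on $V_1\times\dots\times V_d$, put
\begin{equation}\label{eq:srw}
\sr_\K(\W)=\min\Bigl\{\sum_{i=1}^d\codim U_i:\ \text{every }T\in\W\text{ vanishes on }U_1\times\dots\times U_d\Bigr\},
\end{equation}
where the $U_i\subseteq V_i$ are subspaces. Then $\sr_\K(T)=\sr_\K(\spa\{T\})$; see \cite{ST} or \cite[Lemma~5.8]{CY25}. The \emph{subrank} $\Q_\K(T)$ is the largest $s$ with $\Id_s\preceq T$. Since $\Id_s$ has slice rank $s$ over every field \cite{Tao}, we have $\Q_\K(T)\le\sr_{\Kb}(T)$.

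Let
\[
Z_\K(T)=\{(x_1,\dots,x_{d-1})\in V_1\times\dots\times V_{d-1}: T(x_1,\dots,x_{d-1},\cdot)=0\},
\]
and let $\rho_\K(T)$ be the height of the ideal of all polynomials over $\K$ that vanish on this set. The \emph{geometric rank} is $\GR(T)=\rho_{\Kb}(T)$.

The \emph{strength} $\str_\K(f)$ of a form $f$ of degree $d$ is the least $r$ such that $f$ is a sum of $r$ products of two forms of positive degree over $\K$. The \emph{Birch rank} $\Brk(f)$ is the codimension of the common zero locus over $\Kb$ of the partial derivatives of $f$.

For an algebraic extension $\F/\K$, the \emph{stability constants} are
\[
C_{\pr}(\F/\K)=\sup_{T\ne0}\frac{\pr_\K(T)}{\pr_\F(T)},\qquad
C_{\sr}(\F/\K)=\sup_{T\ne0}\frac{\sr_\K(T)}{\sr_\F(T)},\qquad
C^+_{\sr}(\F/\K)=\sup_{\W\ne0}\frac{\sr_\K(\W)}{\sr_\F(\W)} .
\]
Clearly $C_{\sr}\le C^+_{\sr}$. Each constant is nondecreasing in $\F$ and submultiplicative in towers. A decomposition involves finitely many scalars, so each constant is the supremum of its values on the finite subextensions of $\F/\K$.

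\subsection{Properties of ranks}
The three lemmas of this subsection are known. Put $\kappa=\binom{d}{\lfloor d/2\rfloor}$.

\begin{lemma}[Strength and partition rank]\label{lem:str}
\leavevmode
\begin{enumerate}[(a)]
\item If a tensor $T$ is viewed as a form on $V_1\oplus\dots\oplus V_d$, then $\str_\K(T)\le\pr_\K(T)\le\kappa\str_\K(T)$.
\item Let $\K$ have characteristic $0$ or greater than $d$, and let $T$ be the symmetric tensor with $T(x,\dots,x)=f(x)$. Then $\str_\K(f)\le\pr_\K(T)\le\kappa\str_\K(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left inequalities are immediate. Consider a product $gh$ of degree $d$ on $V_1\oplus\dots\oplus V_d$, with both factors forms of positive degree. Its component of multidegree $(1,\dots,1)$ is a sum of $\binom{d}{\deg g}\le\kappa$ terms as in \eqref{eq:pr}. Apply this to the terms of a decomposition of $T$ in (a), and of $f(x_1+\dots+x_d)$ in (b). In the latter case the component in question is $d!\,T$.
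\end{proof}

\begin{lemma}[Strength and Birch rank]\cite{KLP}\label{lem:brk}
We have $\Brk(f)\le2\str_{\Kb}(f)$. If the characteristic does not divide $d$, then also $\str_{\Kb}(f)\le(d-1)\Brk(f)$.
\end{lemma}

The next lemma goes back to \cite{CM23,KLP} over algebraically closed fields. The use of the Zariski closure of the rational points over a general infinite field is due to \cite{CY26a}. We give the proof, because we need to know that it does not use perfectness.

\begin{lemma}[Partition rank and rational points]\label{lem:rho}
If $\K$ is any infinite field, then
\[
\rho_\K(T\oplus T')=\rho_\K(T)+\rho_\K(T'),\qquad \rho_\K(T)\le\pr_\K(T)\le(2^{d-1}-1)\rho_\K(T).
\]
\end{lemma}
\begin{proof}
We have $Z_\K(T\oplus T')=Z_\K(T)\times Z_\K(T')$. The ring of polynomial functions on this product is the tensor product of the rings of the two factors. Krull dimensions add, which gives the equality.

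Let $A$ be the polynomial ring of $V_1\times\dots\times V_{d-1}$, and let $I\subseteq A$ be the ideal of $Z_\K(T)$. Take a decomposition \eqref{eq:pr}, and let $r_i$ be the number of $\nu$ with $\max S_\nu=i$. Starting from $\K_0=\K$, we construct fields $\K_i$ and vectors $x_i\in V_i^{\K_i}$ for $1\le i\le d-1$. Once $x_1,\dots,x_{i-1}$ are chosen, the equations $g_\nu=0$ with $\max S_\nu=i$ define a subspace of $V_i^{\K_{i-1}}$ of codimension at most $r_i$. Let $x_i$ be a combination of a basis of this subspace whose coefficients are new indeterminates, and let $\K_i$ be obtained from $\K_{i-1}$ by adjoining them.

The coordinates of $x=(x_1,\dots,x_{d-1})$ generate the purely transcendental extension $\K_{d-1}/\K$, whose transcendence degree is at least $\dim A-r$. Whenever the indeterminates are given values in $\K$ at which $x$ is defined, we get a point of $Z_\K(T)$. As $\K$ is infinite, every element of $I$ vanishes at $x$. So $I$ lies in a prime of height at most $r$. This proves $\rho_\K(T)\le\pr_\K(T)$.

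Conversely, let $P$ be a minimal prime of $I$ of height $\rho=\rho_\K(T)$. The points of $Z_\K(T)$ are dense in $V(I)$, so those lying on the component $V(P)$ are dense in $V(P)$. The regular locus of $A/P$ is open and nonempty, so it contains such a point $z$. In the local ring of $A$ at $z$, the ideal $P$ is generated by $\rho$ elements $u_1,\dots,u_\rho$. For each $y\in V_d$, the polynomial $T(\cdot,y)$ belongs to $I\subseteq P$. Expanding in power series at the $\K$-point $z$, we obtain
\[
T(z+x,y)=\sum_{j=1}^{\rho}u_j(z+x)\,h_j(x,y),
\]
where each $h_j$ is linear in $y$ and $u_j(z)=0$. Now take the component of multidegree $(1,\dots,1)$ in $x_1,\dots,x_{d-1}$. On the left it is $T(x,y)$. On the right it has one term as in \eqref{eq:pr} for each $j$ and each nonempty $S\subseteq[d-1]$.
\end{proof}

\section{Rank and subrank of an inseparable extension}\label{sec:ext}

Let $\F/\K$ be a finite extension, and let $\lambda\colon\F\to\K$ be a nonzero $\K$-linear functional. The \emph{multiplication tensor} of $\F/\K$ is the tensor over $\K$ given by
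\[
M_\F(x_1,\dots,x_d)=\lambda(x_1\cdots x_d),\qquad x_i\in\F .
\]
Every $\K$-linear functional on $\F$ has the form $y\mapsto\lambda(wy)$ with $w\in\F$. Hence the isomorphism class of $M_\F$ does not depend on $\lambda$.

For integers $q\ge2$ and $m\ge1$, put $B=\{0,\dots,q-1\}^m$ and $\one=(1,\dots,1)$, and write $|\alpha|$ for the sum of the entries of $\alpha$. We say that $\F=\K(\theta_1,\dots,\theta_m)$ is a \emph{monomial extension of type $(q,m)$} if each $\theta_j$ has degree $q$ over $\K$ and the monomials $\theta^\alpha$, $\alpha\in B$, form a $\K$-basis of $\F$. We use two examples. The first is a nontrivial simple extension, which has type $([\F:\K],1)$. The second is
\begin{equation}\label{eq:L}
\LL=\K(\theta_1,\dots,\theta_m),\qquad \theta_j=a_j^{1/q},
\end{equation}
where $\K$ has characteristic $p$, the integer $q$ is a power of $p$, and $a_1,\dots,a_m\in\K$ are $p$-independent. By Lemma~\ref{lem:pbasis}, such an extension exists whenever $m\le m(\K)$, and it equals $\K^{1/q}$ when $m=m(\K)$. For $\LL$ we take $\lambda$ to be the coefficient of $\theta^{(q-1)\one}$.

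\begin{proposition}[Rank over the base field]\label{prop:base}
For every finite extension $\F/\K$, we have
\[
\pr_\K(M_\F)=\sr_\K(M_\F)=[\F:\K].
\]
\end{proposition}
\begin{proof}
Clearly $\pr_\K(M_\F)\le\sr_\K(M_\F)\le[\F:\K]$. Suppose that $M_\F$ has a decomposition \eqref{eq:pr} with $r<[\F:\K]$. We choose nonzero $x_1,\dots,x_{d-1}\in\F$ one after another. Once $x_1,\dots,x_{i-1}$ are fixed, the $g_\nu$ with $\max S_\nu=i$ are at most $r$ linear forms in $x_i$. They have a common nonzero root, which we take as $x_i$. In the end all the $g_\nu$ vanish, so $\lambda(x_1\cdots x_{d-1}y)=0$ for every $y\in\F$. This is impossible, since $x_1\cdots x_{d-1}$ is invertible and $\lambda\ne0$.
\end{proof}

To describe what happens after extending scalars, let
\[
H=\{(\alpha_1,\dots,\alpha_d)\in B^d:\ \alpha_1+\dots+\alpha_d=(q-1)\one\}.
\]
A \emph{cover} is a tuple of subsets $X_1,\dots,X_d\subseteq B$ such that each element of $H$ has $\alpha_i\in X_i$ for some $i$. Let $\tau(q,m)$ be the minimum of $\sum_i|X_i|$ over all covers.

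\begin{proposition}[Rank over the extension field]\label{prop:top}
For $\LL$ as in \eqref{eq:L}, we have $\sr_\LL(M_\LL)\le\tau(q,m)$.
\end{proposition}
\begin{proof}
The tensor $(M_\LL)^\LL$ is defined on the $\LL$-algebra
\[
\LL[t_1,\dots,t_m]/(t_1^q-a_1,\dots,t_m^q-a_m).
\]
It sends $d$ elements to the coefficient of $t^{(q-1)\one}$ in their product, written in the basis $t^\alpha$, $\alpha\in B$. Put $\varepsilon_j=t_j-\theta_j$. Since $q$ is a power of the characteristic, $\varepsilon_j^q=t_j^q-a_j=0$. The monomials $\varepsilon^\alpha$, $\alpha\in B$, form another basis, and $\varepsilon^\alpha=0$ for $\alpha\notin B$. For $\alpha\in B$, the coefficient of $t^{(q-1)\one}$ in $\varepsilon^\alpha$ is $1$ if $\alpha=(q-1)\one$ and is $0$ otherwise.

Thus, in the basis $\varepsilon^\alpha$, the tensor is the indicator function of $H$. Given a cover, it vanishes on the product of the subspaces $U_i=\spa\{\varepsilon^\alpha:\alpha\in B\setminus X_i\}$. The claim follows from \eqref{eq:srw}.
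\end{proof}

Part (a) of the next lemma is the counting step of the cap set bound \cite{EG,BCCGNSU}. Parts (b) and (c) are needed only for the positive results.

\begin{lemma}[Size of covers]\label{lem:cover}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\tau(q,m)\le d\,\Gamma_{q,d}^{\,m}$. Moreover, $1<\Gamma_{q,d}<q$ and $\limsup_{q\to\infty}\Gamma_{q,d}/q\le J_d$.
\item We have $\tau(q,1)\ge q/(d-1)$.
\item We have $\liminf_{q\to\infty}\tau(q,m)/q^m\ge\frac34\,e^{-d\sqrt{dm}}J_d^{\,m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sets $X_i=\{\alpha\in B:|\alpha|\le m(q-1)/d\}$ form a cover. For $0<z\le1$,
\[
|X_i|\le\sum_{\alpha\in B}z^{|\alpha|-m(q-1)/d}=\Bigl(\frac{1+z+\dots+z^{q-1}}{z^{(q-1)/d}}\Bigr)^m .
\]
The function in parentheses exceeds $1$ and tends to infinity as $z\to0$. At $z=1$ it has value $q$ and logarithmic derivative $(q-1)(\frac12-\frac1d)>0$. Hence $1<\Gamma_{q,d}<q$. The last claim follows by taking $z=e^{-t/q}$ with $t$ fixed.

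(b) The tuples $(u,\dots,u,\,q-1-(d-1)u)$ with $0\le u\le(q-1)/(d-1)$ lie in $H$, and any two of them differ in every position. There are $\lceil q/(d-1)\rceil$ of them.

(c) The function minimized in the definition of $J_d$ is $\int_0^1e^{t(1/d-x)}\,dx$. It is convex, has value $1$ and negative derivative at $t=0$, and tends to infinity with $t$. Let $t_0>0$ be its minimum point. The vanishing of the derivative at $t_0$ says that the decreasing probability density
\[
\varphi(x)=J_d^{-1}e^{t_0(1/d-x)},\qquad 0\le x\le1,
\]
has mean $1/d$. This mean equals $1/t_0-1/(e^{t_0}-1)$, so $t_0<d$. By Theorem~\ref{thm:WW}, there are random variables $\xi_1,\dots,\xi_d$, each with density $\varphi$, whose sum is $1$.

We round these variables without changing their sum. Put $n=q-1$ and $s_i=n(\xi_1+\dots+\xi_i)$, with $s_0=0$. Let $\eta$ be uniform on $[0,1)$ and independent of $\xi$, and define
\[
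A_i=\lfloor s_i+\eta\rfloor-\lfloor s_{i-1}+\eta\rfloor .
\]
The $A_i$ are nonnegative integers with sum $n$. Conditionally on $\xi$, the variable $A_i$ takes values in $\{\lfloor n\xi_i\rfloor,\lfloor n\xi_i\rfloor+1\}$ and has mean $n\xi_i$. Therefore $\mathbb{E}A_i=n/d$ and
\[
\mathbb{P}(A_i=a)=\int_0^1\max\{0,1-|a-nx|\}\,\varphi(x)\,dx\le\frac{1}{nJ_d}\exp\Bigl(t_0\Bigl(\frac1d-\frac{a-1}{n}\Bigr)\Bigr).
\]

Using $m$ independent copies of $(A_1,\dots,A_d)$ as coordinates, we get a random element $(\alpha_1,\dots,\alpha_d)$ of $H$. Call $\alpha\in B$ \emph{large} if $|\alpha|/n\ge m/d-\sqrt{dm}$. For large $\alpha$, the last estimate gives
\[
\mathbb{P}(\alpha_i=\alpha)\le(nJ_d)^{-m}\exp\bigl(dm/n+d\sqrt{dm}\bigr).
\]
The variable $|\alpha_i|/n$ has mean $m/d$ and variance at most $m/4$. By Chebyshev's inequality, all of $\alpha_1,\dots,\alpha_d$ are large with probability at least $3/4$. For any cover, a union bound now yields
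\[
\frac34\le\sum_{i=1}^d|X_i|\cdot(nJ_d)^{-m}\exp\bigl(dm/n+d\sqrt{dm}\bigr).
\]
Letting $q\to\infty$ proves (c).
\end{proof}

\begin{theorem}[Instability of ranks]\label{thm:counter}
Let $\K$ be a field of characteristic $p>0$, and let $m$ be an integer with $1\le m\le m(\K)$. There is a tensor $M$ of order $d$ over $\K$ such that
\[
\pr_\K(M)=\sr_\K(M)=p^m,\qquad \GR(M)\le\pr_{\Kb}(M)\le\sr_{\Kb}(M)\le d\,\Gamma_{p,d}^{\,m}.
\]
Viewed as a form of degree $d$, it satisfies
\[
\str_\K(M)\ge p^m/\kappa,\qquad \tfrac12\Brk(M)\le\str_{\Kb}(M)\le d\,\Gamma_{p,d}^{\,m}.
\]
In particular, Conjectures~\ref{conj:stab}--\ref{conj:sub} all fail over $\F_p(t_1,t_2,\dots)$, where $p$ is any prime (greater than $d$ in the case of Conjecture~\ref{conj:brk}). Over this field, a bound $\pr_\K\le C\pr_{\Kb}^{\,c}$ or $\sr_\K\le C\sr_{\Kb}^{\,c}$ can hold only if $c\ge\gamma_{p,d}>1$.
\end{theorem}
\begin{proof}
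Take $M=M_\LL$ with $\LL$ as in \eqref{eq:L} and $q=p$. The first display follows from Propositions~\ref{prop:base} and \ref{prop:top}, Lemma~\ref{lem:cover}(a), and Lemma~\ref{lem:rho} over $\Kb$. The second follows from Lemmas~\ref{lem:str}(a) and \ref{lem:brk}. The field $\F_p(t_1,t_2,\dots)$ has infinite degree of imperfection, so there we may let $m\to\infty$ and use $\Gamma_{p,d}<p$. For Conjecture~\ref{conj:sub}, take $\W=\spa\{M\}$.
\end{proof}

\begin{remark}\label{rmk:example}
The number $\log_2\Gamma_{2,d}$ is the binary entropy of $1/d$. Hence $\gamma_{2,3}=1.088\ldots$ and $\gamma_{2,d}\ge d/\log_2(ed)$. For a concrete example, take $d=3$, $\K=\F_2(t_1,\dots,t_{11})$ and $\LL=\K(\sqrt{t_1},\dots,\sqrt{t_{11}})$. The sets $X_i=\{\alpha:|\alpha|\le3\}$ form a cover, so
\[
\sr_\K(M_\LL)=2048,\qquad\sr_{\Kb}(M_\LL)\le3\,(1+11+55+165)=696 .
\]
The ratio exceeds the constant $d/2+1=5/2$ of \cite[Theorem~5.11]{CY25}.
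\end{remark}

Allowing higher powers of $p$ makes the ratio larger still.

\begin{corollary}[Lower bound for stability constants]\label{cor:lower}
Let $\LL$ be as in \eqref{eq:L}, and let $C$ stand for $C_{\pr}$ or $C_{\sr}$. Then
\[
C(\LL/\K)\ge\frac{q^m}{\tau(q,m)}\ge\frac1d\Bigl(\frac{q}{\Gamma_{q,d}}\Bigr)^m,\qquad C(\Kb/\K)\ge\frac1d\,J_d^{-m}.
\]
\end{corollary}
\begin{proof}
The first chain follows from Propositions~\ref{prop:base} and \ref{prop:top} and Lemma~\ref{lem:cover}(a). Since $C(\Kb/\K)\ge C(\LL/\K)$, the last inequality follows by letting $q\to\infty$ through the powers of $p$.
\end{proof}

Over an infinite perfect field, the subrank of $M_\F$ is proportional to $[\F:\K]$ \cite[Proposition~3.1]{CY25}. We finish the section by finding what remains of this for inseparable extensions. Part (a) uses the interpolation argument of that proposition in several variables.

\begin{proposition}[Subrank of field extension]\label{prop:subrank}
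\leavevmode
\begin{enumerate}[(a)]
\item If $\K$ is infinite and $\F/\K$ is a monomial extension of type $(q,m)$, then $\Q_\K(M_\F)\ge(q/(d-1))^m$.
\item For $\LL$ as in \eqref{eq:L}, we have $\Gamma_{q,d}^{\,m-O_{q,d}(\sqrt m)}\le\Q_\K(M_\LL)\le d\,\Gamma_{q,d}^{\,m}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Put $b=\lceil q/(d-1)\rceil$, so that $(d-1)(b-1)\le q-1$. Choose $E\subseteq\K$ with $|E|=b$. For $s\in E^m$, let $\ell_s$ be the polynomial of degree less than $b$ in each variable that equals $1$ at $s$ and vanishes on the rest of $E^m$.

The map $f\mapsto f(\theta)$ identifies the polynomials of degree less than $q$ in each variable with $\F$. So there is $w_s\in\F$ such that $\lambda(f(\theta)w_s)=f(s)$ for all such $f$. This applies to a product of $d-1$ of the $\ell_s$, and gives
\[
M_\F\bigl(\ell_{s_1}(\theta),\dots,\ell_{s_{d-1}}(\theta),w_{s_d}\bigr)=\ell_{s_1}(s_d)\cdots\ell_{s_{d-1}}(s_d).
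\]
The right side is $1$ if $s_1=\dots=s_d$ and is $0$ otherwise. Hence $\Id_{b^m}\preceq M_\F$.

(b) The upper bound follows from $\Q_\K\le\sr_{\Kb}$, Proposition~\ref{prop:top} and Lemma~\ref{lem:cover}(a). For the lower bound, note that $\theta_j^q=a_j\in\K\setminus\{0\}$. Hence $M_\LL(\theta^{\alpha_1},\dots,\theta^{\alpha_d})$ is nonzero exactly when $\alpha_1+\dots+\alpha_d\equiv-\one\pmod q$.

Let $y_{i,s}$ be the elements given by Theorem~\ref{thm:LS}. Let $\alpha_{i,s}\in B$ represent $y_{i,s}$ for $i<d$, and let $\alpha_{d,s}\in B$ represent $y_{d,s}-\one$. Then $M_\LL(\theta^{\alpha_{1,s_1}},\dots,\theta^{\alpha_{d,s_d}})\ne0$ if and only if $s_1=\dots=s_d$. After rescaling the vectors in the last argument, this restriction is an identity tensor of the required size.
\end{proof}

\section{Slice rank under field extension}\label{sec:slice}

We now show that no tensor loses much more slice rank than the multiplication tensor does. The method is to pass from subspaces over the extension field to their spaces of leading coefficients. Sawin and Tao \cite{ST} use leading terms in a similar way to bound slice rank by a covering number.

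Let $\F/\K$ be a monomial extension of type $(q,m)$, and let $<$ be the lexicographic order on $\mathbb{N}^m$. If $V$ is a vector space over $\K$, each element of $V^\F$ can be written uniquely as $\sum_{\beta\in B}\theta^\beta v_\beta$ with $v_\beta\in V$. For an $\F$-subspace $U\subseteq V^\F$ and $\alpha\in B$, define the $\K$-subspace
\[
U[\alpha]=\Bigl\{v\in V:\ U\text{ contains an element of the form }\theta^\alpha v+\sum_{\beta\in B,\ \beta<\alpha}\theta^\beta v_\beta\Bigr\}.
\]
These spaces are the successive quotients of a filtration of $U$ by $\K$-subspaces. Their dimensions therefore add up to $\dim_\K U=q^m\dim_\F U$. Equivalently,
\begin{equation}\label{eq:codim}
\sum_{\alpha\in B}\codim_\K U[\alpha]=q^m\codim_\F U .
\end{equation}

\begin{lemma}[Leading coefficients]\label{lem:lead}
Let $T$ be a tensor over $\K$ such that $T^\F$ vanishes on $U_1\times\dots\times U_d$. Then $T$ vanishes on $U_1[\alpha_1]\times\dots\times U_d[\alpha_d]$ for every $(\alpha_1,\dots,\alpha_d)\in H$.
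\end{lemma}
\begin{proof}
Take $v_i\in U_i[\alpha_i]$, and choose $u_i=\theta^{\alpha_i}v_i+\cdots$ in $U_i$ as in the definition. Put $\omega=(q-1)\one=\alpha_1+\dots+\alpha_d$. The lexicographic order is compatible with addition, so
\[
0=T^\F(u_1,\dots,u_d)=T(v_1,\dots,v_d)\,\theta^\omega+\sum_{\beta\in\mathbb{N}^m,\ \beta<\omega}c_\beta\theta^\beta
\]
with finitely many nonzero $c_\beta\in\K$. Each $\theta_j$ has degree $q$ over $\K$. Hence $\theta^\beta$ is a $\K$-linear combination of basis monomials $\theta^{\beta'}$ with $\beta'\le\beta$ in every coordinate. If $\beta<\omega$, none of these is $\theta^\omega$. Comparing coefficients of $\theta^\omega$ gives $T(v_1,\dots,v_d)=0$.
\end{proof}

\begin{theorem}[Multiplication tensors are extremal]\label{thm:extremal}
Every monomial extension $\F/\K$ of type $(q,m)$ satisfies $C^+_{\sr}(\F/\K)\le d\,q^m/\tau(q,m)$. In particular, for $\LL$ as in \eqref{eq:L},
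\[
\frac{q^m}{\tau(q,m)}\le\frac{\sr_\K(M_\LL)}{\sr_\LL(M_\LL)}\le C_{\sr}(\LL/\K)\le C^+_{\sr}(\LL/\K)\le d\,\frac{q^m}{\tau(q,m)} .
\]
\end{theorem}
\begin{proof}
Let $\W$ be a nonzero space of tensors over $\K$, and put $R=\sr_\K(\W)$ and $r=\sr_\F(\W)$. Choose $\F$-subspaces $U_i\subseteq V_i^\F$ of total codimension $r$ such that $T^\F$ vanishes on their product for every $T\in\W$. Define
\[
X_i=\{\alpha\in B:\codim_\K U_i[\alpha]\ge R/d\}.
\]
For $(\alpha_1,\dots,\alpha_d)\in H$, Lemma~\ref{lem:lead} and \eqref{eq:srw} give $\sum_i\codim_\K U_i[\alpha_i]\ge R$. So $\alpha_i\in X_i$ for some $i$, and the sets $X_i$ form a cover. By \eqref{eq:codim},
\[
\tau(q,m)\,\frac Rd\le\sum_{i=1}^d|X_i|\,\frac Rd\le\sum_{i=1}^d\sum_{\alpha\in B}\codim_\K U_i[\alpha]=q^mr .
\]
This proves the first claim. The second follows from it and Propositions~\ref{prop:base} and \ref{prop:top}.
\end{proof}

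\begin{theorem}[Optimal stability constant for slice rank]\label{thm:sr}
Let $\K$ be a field with $m=m(\K)<\infty$. Then
\[
\frac1d\,J_d^{-m}\le C_{\sr}(\Kb/\K)\le C^+_{\sr}(\Kb/\K)\le2d^3e^{d\sqrt{dm}}\,J_d^{-m}.
\]
\end{theorem}
\begin{proof}
The lower bound is trivial for $m=0$ and is Corollary~\ref{cor:lower} for $m\ge1$. If $\K$ is perfect, every finite extension of $\K$ is simple. Theorem~\ref{thm:extremal} and Lemma~\ref{lem:cover}(b) then give $C^+_{\sr}(\Kb/\K)\le d(d-1)$.

Now let $m\ge1$. The perfect closure $\Kp$ is the increasing union of the fields $\K^{1/q}$, where $q$ runs over the powers of $p$. By Lemma~\ref{lem:pbasis}, $\K^{1/q}$ is a monomial extension of type $(q,m)$. For a fixed $\W$, we have $\sr_{\K^{1/q}}(\W)=\sr_{\Kp}(\W)$ for all large $q$. Theorem~\ref{thm:extremal} and Lemma~\ref{lem:cover}(c) therefore imply
\[
C^+_{\sr}(\Kp/\K)\le d\limsup_{q\to\infty}\frac{q^m}{\tau(q,m)}\le\frac{4d}{3}\,e^{d\sqrt{dm}}J_d^{-m}.
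\]
Multiplying by $C^+_{\sr}(\Kb/\Kp)\le d(d-1)$ completes the proof.
\end{proof}

\section{Partition rank and strength under field extension}\label{sec:partition}

A partition rank decomposition is not described by subspaces alone, so Lemma~\ref{lem:lead} is not enough here. We use instead the descent through direct sums from \cite[Lemma~5.3]{CY25}, keeping track of the subrank.

\begin{proposition}[Descent of partition rank]\label{prop:descent}
If $\K$ is infinite and $\F/\K$ is a finite extension, then
\[
C_{\pr}(\F/\K)\le(2^{d-1}-1)\,\frac{[\F:\K]}{\Q_\K(M_\F)} .
\]
\end{proposition}
\begin{proof}
Let $T$ be a tensor over $\K$. Put $n=[\F:\K]$ and $s=\Q_\K(M_\F)$, and let $e_1,\dots,e_n$ be a $\K$-basis of $\F$. As a $\K$-multilinear form on the spaces $V_i\otimes_\K\F$, the tensor $T\boxtimes M_\F$ equals $\lambda\circ T^\F$. Let $gh$ be a term of a decomposition \eqref{eq:pr} of $T^\F$, and write $g=\sum_ke_kg_k$ with $g_k$ taking values in $\K$. Then $\lambda(gh)=\sum_kg_k\,\lambda(e_kh)$. Hence $\pr_\K(T\boxtimes M_\F)\le n\pr_\F(T)$.

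On the other hand, $T^{\oplus s}=T\boxtimes\Id_s\preceq T\boxtimes M_\F$. By Lemma~\ref{lem:rho},
\[
\frac{s\,\pr_\K(T)}{2^{d-1}-1}\le s\,\rho_\K(T)=\rho_\K(T^{\oplus s})\le\pr_\K(T^{\oplus s})\le n\pr_\F(T).\qedhere
\]
\end{proof}

\begin{remark}
The last display shows that partition rank is additive on copies of a tensor, up to a factor depending only on $d$, over \emph{every} infinite field. Over finite fields, this kind of additivity is equivalent to stability \cite[Theorem~5.7]{CY25}. Theorem~\ref{thm:counter} separates the two properties over imperfect fields. The reason is Proposition~\ref{prop:subrank}(b): the subrank of an inseparable extension can be exponentially smaller than its degree.
\end{remark}

\begin{theorem}[Stability constant for partition rank]\label{thm:pr}
Let $\K$ be an infinite field with $m=m(\K)<\infty$.
\begin{enumerate}[(a)]
\item We have
\[
\frac1d\,J_d^{-m}\le C_{\pr}(\Kb/\K)\le4^{d-1}(d-1)^{m+1},
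\]
and every tensor $T$ over $\K$ satisfies $\pr_\K(T)\le8^{d-1}(d-1)^{m+1}\GR(T)$.
\item If $m\ge1$ and $q>1$ is a power of the characteristic, then
\[
C_{\pr}(\K^{1/q}/\K)=\Bigl(\frac{q}{\Gamma_{q,d}}\Bigr)^me^{O_{q,d}(\sqrt m)} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The lower bounds are trivial for $m=0$ and follow from Corollary~\ref{cor:lower} for $m\ge1$. The upper bound in (b) follows from Propositions~\ref{prop:descent} and \ref{prop:subrank}(b).

By Propositions~\ref{prop:descent} and \ref{prop:subrank}(a), a monomial extension of type $(q,k)$ of an infinite field has $C_{\pr}\le2^{d-1}(d-1)^k$. We apply this to the extensions $\K^{1/q}/\K$ and to the finite extensions of $\Kp$, which are simple. We get
\[
C_{\pr}(\Kp/\K)\le2^{d-1}(d-1)^m,\qquad C_{\pr}(\Kb/\Kp)\le2^{d-1}(d-1),
\]
where $\Kp=\K$ if $m=0$. The product of these is the upper bound in (a). Finally, $\pr_{\Kb}(T)\le2^{d-1}\GR(T)$ by Lemma~\ref{lem:rho}.
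\end{proof}

We can now say exactly over which fields the conjectures hold.

\begin{theorem}[Classification of fields with stable ranks]\label{thm:class}
Let $\K$ be any field and let $d\ge3$. The following are equivalent, where $C$ denotes a constant depending only on $d$ and $\K$.
\begin{enumerate}[(a)]
\item The degree of imperfection $m(\K)$ is finite.
\item $\pr_\K(T)\le C\pr_{\Kb}(T)$ for every tensor $T$ of order $d$ over $\K$.
\item $\pr_\K(T)\le C\GR(T)$ for every tensor $T$ of order $d$ over $\K$.
\item $\sr_\K(T)\le C\sr_{\Kb}(T)$ for every tensor $T$ of order $d$ over $\K$.
\item $\sr_\K(\W)\le C\sr_{\Kb}(\W)$ for every linear space $\W$ of tensors of order $d$ over $\K$.
\end{enumerate}
If the characteristic of $\K$ is $0$ or greater than $d$, they are also equivalent to each of the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{5}
\item $\str_\K(f)\le C\str_{\Kb}(f)$ for every form $f$ of degree $d$ over $\K$.
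\item $\str_\K(f)\le C\Brk(f)$ for every form $f$ of degree $d$ over $\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $m(\K)=\infty$, the tensors of Theorem~\ref{thm:counter} violate each of (b)--(g) as $m\to\infty$.

Assume (a). Then (d) and (e) hold by Theorem~\ref{thm:sr}. If $\K$ is infinite, (c) holds by Theorem~\ref{thm:pr}(a). If $\K$ is finite, (c) follows from two known inequalities. Partition rank is at most a constant depending on $d$ times analytic rank \cite[Theorem~1.1]{CY26b}. Analytic rank is at most a constant depending on $d$ and $|\K|$ times geometric rank \cite[Proposition~4.4]{CY25}.

In either case (c) implies (b), because $\GR(T)\le\pr_{\Kb}(T)$. Under the assumption on the characteristic, (b) implies (f) by Lemma~\ref{lem:str}(b), and (f) implies (g) by Lemma~\ref{lem:brk}.
\end{proof}

Theorem~\ref{thm:extremal} shows that multiplication tensors are extremal when the degree of imperfection is fixed. We expect them to be extremal also when the rank is fixed instead, but we have no proof.

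\begin{conjecture}[Optimal exponent]
For each $\varepsilon>0$ there is $C=C(p,d,\varepsilon)$ such that every tensor $T$ of order $d$ over a field $\K$ of characteristic $p$ satisfies $\sr_\K(T)\le C\sr_{\Kb}(T)^{\gamma_{p,d}+\varepsilon}$.
\end{conjecture}

\appendix

\section{Degree of imperfection}

Let $\K$ have characteristic $p>0$. Elements $a_1,\dots,a_m\in\K$ are \emph{$p$-independent} if the monomials $a^\alpha$ with $\alpha\in\{0,\dots,p-1\}^m$ are linearly independent over $\K^p$. We write $\K^{1/q}=\{x\in\Kb:x^q\in\K\}$ for a power $q$ of $p$. The following standard fact is used throughout.

\begin{lemma}\label{lem:pbasis}
If $1\le m\le m(\K)$ is an integer, then $\K$ contains $p$-independent elements $a_1,\dots,a_m$. For any such elements and any power $q>1$ of $p$, the field $\K(a_1^{1/q},\dots,a_m^{1/q})$ is a monomial extension of $\K$ of type $(q,m)$. It equals $\K^{1/q}$ if $m=m(\K)$.
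\end{lemma}
\begin{proof}
Choose $a_j\notin\K^p(a_1,\dots,a_{j-1})$ successively. Each step is an extension of degree $p$, so the choice is possible for $j\le m(\K)$ and gives $p$-independent elements.

By the Frobenius isomorphism, the elements $a^{p^i\alpha}\in\K^{p^i}$ with $\alpha\in\{0,\dots,p-1\}^m$ are linearly independent over $\K^{p^{i+1}}$. They form a basis if $m=m(\K)$. Multiplying along the tower $\K\supseteq\K^p\supseteq\dots\supseteq\K^q$, we find that the $a^\alpha$ with $\alpha\in\{0,\dots,q-1\}^m$ are linearly independent over $\K^q$. Again they form a basis of $\K$ if $m=m(\K)$. Taking $q$-th roots gives the claim.
\end{proof}

\section{Sum-free sets and couplings}

The following two theorems enter only in the upper bounds for the stability constants, through Proposition~\ref{prop:subrank}(b) and Lemma~\ref{lem:cover}(c). The counterexamples do not depend on them.

\begin{theorem}[Lov\'asz--Sauermann]\cite{LS}\label{thm:LS}
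Fix $q\ge2$ and $d\ge3$. For every $m\ge1$ there are an integer $N\ge\Gamma_{q,d}^{\,m-O_{q,d}(\sqrt m)}$ and elements $y_{i,s}\in(\mathbb{Z}/q\mathbb{Z})^m$, for $1\le i\le d$ and $1\le s\le N$, such that
\[
y_{1,s_1}+\dots+y_{d,s_d}=0\quad\Longleftrightarrow\quad s_1=\dots=s_d .
\]
\end{theorem}

\begin{theorem}[Wang--Wang]\cite{WW}\label{thm:WW}
Let $\varphi$ be a decreasing probability density on $[0,1]$ whose mean is at least $1/d$. Then there are random variables $\xi_1,\dots,\xi_d$, each with density $\varphi$, whose sum is almost surely constant.
\end{theorem}

\end{document}
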